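\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\starsoc}{{}^*\!\operatorname{soc}}

\title[Infinite dimensional socles]{Infinite dimensional socles by counting lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(T,m)$ be a Noetherian local ring with $\dim T\ge 2$, let $f$ be a form in $R=T[x_1,\dots,x_n]$, and put $I=(x_1,\dots,x_n)$. Marley and Vassilev showed that $H^n_I(R/fR)$ has infinite dimensional socle when the coefficients of $f$ are a system of parameters. We give a short proof by counting lengths. It requires only that the coefficients generate an $m$-primary ideal.
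\end{abstract}

\maketitle

\section{Introduction}

Huneke \cite{Hu} asked for conditions under which a local cohomology module of a finitely generated module is Artinian. Over a Noetherian local ring there are two possible obstructions: the support may contain a nonmaximal prime, or the \emph{socle}, the set of elements killed by the maximal ideal, may have infinite dimension over the residue field. Hartshorne \cite{Ha} discovered that the second can occur without the first. His example is the second local cohomology, with support in $(x,y)$, of the hypersurface $ux+vy=0$. Recently Ma \cite{Ma} used it to produce an infinite dimensional socle over a ramified regular local ring.

Marley and Vassilev \cite{MV} extended the example to hypersurfaces over an arbitrary local base ring of dimension at least two. Their result is stated below. In it, the \emph{$^*$socle} is the submodule killed by the homogeneous maximal ideal.

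\begin{thm}[{\cite[Theorem 1.1]{MV}}]\label{mv}
Let $(T,m)$ be a Noetherian local ring with $\dim T\ge 2$, and set $R=T[x_1,\dots,x_n]$ and $I=(x_1,\dots,x_n)$. If the nonzero coefficients of a homogeneous polynomial $f\in R$ are a system of parameters for $T$, then $H^n_I(R/fR)$ has infinite dimensional $^*$socle.
\end{thm}

The proof in \cite{MV} reduces to a polynomial with two terms and splits off the cokernels of a family of bidiagonal matrices. It controls their annihilators by passing to the normalization of a complete domain and applying a theorem of Buchsbaum and Eisenbud \cite{BE}. We know of no other proof that covers an arbitrary $T$. Hellus and St\"uckrad \cite{HS} generalized Hartshorne's example in another direction, to prime hypersurfaces in a power series ring over a field, by studying associated primes of Matlis duals.

In this note we replace all of these steps with one inequality between lengths. Beyond the standard description of $H^n_I(R)$, we use only Nakayama's lemma and the fact that the Hilbert--Samuel polynomial of $T$ has degree $\dim T$. The argument never looks at the individual terms of $f$, so it applies whenever the coefficients generate an $m$-primary ideal (Theorem \ref{main}). For instance:

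\begin{ex}
Let $K$ be a field, $T=K[[u^4,u^3v,uv^3,v^4]]$, and
$$f=u^4x_1+u^3vx_2+uv^3x_3+v^4x_4\in R=T[x_1,\dots,x_4].$$
Then $H^4_I(R/fR)$ has infinite dimensional $^*$socle. This $f$ satisfies neither the hypothesis of Theorem \ref{mv} nor the weaker one in \cite[Remark 2.4(b)]{MV}.
\end{ex}

We keep the outline of \cite{MV}: the graded pieces have finite length, no power of $m$ kills all of them, and these two facts force a large socle. Presenting the graded pieces by matrices follows Katzman \cite{Ka} and Katzman and Sharp \cite{KS}. Lemma \ref{finite} is known \cite{KS,MV}, and we include a proof. The growth of lengths in graded local cohomology has been studied in \cite{BRS}, and the lengths are computed exactly for two particular hypersurfaces in \cite{KS}. Our contribution is the proof of Lemma \ref{key}.

All rings are commutative with identity, and $\lambda$ denotes length over $T$. Our references for background are \cite{Mat} and \cite{BS}.

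\section{The Main Result}

Let $(T,m)$ be a Noetherian local ring, and grade $R=T[x_1,\dots,x_n]$, $n\ge1$, by degree in the $x_i$. Put $I=(x_1,\dots,x_n)$ and $P=mR+I$. For a graded $R$-module $M$, write
$$\starsoc M=\{z\in M\mid Pz=0\}.$$
This $T/m$-vector space is isomorphic to the socle of $M_P$. Fix a homogeneous $f\in R$ of degree $p$, let $C_f\subseteq T$ be the ideal generated by its coefficients, and set $N=H^n_I(R/fR)$.

A system of parameters generates an $m$-primary ideal, so Theorem \ref{mv} is a special case of the following.

\begin{thm}\label{main}
If $\dim T\ge2$ and $C_f$ is $m$-primary, then $\starsoc N$ is infinite dimensional.
\end{thm}

\begin{rmk}
Neither hypothesis can be omitted. Let $K$ be a field.
\begin{enumerate}[(a)]
\item If $T=K[[u]]$, $n=1$ and $f=ux_1$, then $N\cong H^1_{(x_1)}(K[x_1])$, whose $^*$socle has dimension one.
\item If $T=K[[u,v,w]]$, $n=2$ and $f=ux_1+vx_2$, then $w$ is a nonzerodivisor on $N$, so the $^*$socle is zero.
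\end{enumerate}
\end{rmk}

We first recall the usual presentation of $N$. The module $H=H^n_I(R)$ is free over $T$ on the monomials $x^{-\alpha-\mathbf 1}$, where $\alpha\in\mathbb Z_{\ge0}^n$ and $\mathbf 1=(1,\dots,1)$. The ring $R$ acts by multiplication, with the rule that a monomial having a nonnegative exponent is zero \cite[12.4.1]{BS}. Since $I$ has $n$ generators, $H^n_I$ is right exact, and so $N=H/fH$.

For $t\ge0$ let $F_t$ and $M_t$ be the components of degree $-n-t$ of $H$ and $N$, respectively. Then $N=\bigoplus_{t\ge0}M_t$, and $x_iM_t\subseteq M_{t-1}$ for $t\ge1$. There are exact sequences
\begin{equation}\label{pres}
F_{t+p}\xrightarrow{\ f\ }F_t\longrightarrow M_t\longrightarrow 0,
\end{equation}
in which $F_t$ is free over $T$ of rank $r(t)=\binom{t+n-1}{n-1}$.

\begin{lem}\label{finite}
If $C_f$ is $m$-primary, then every $M_t$ has finite length.
\end{lem}

\begin{proof}
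The coefficient of $x^{-\alpha-\mathbf 1}$ in $fx^{-\beta-\mathbf 1}$ equals the coefficient of $x^\beta$ in $fx^\alpha$. Hence the first map in \eqref{pres} is the transpose of $f\colon R_t\to R_{t+p}$.

Let $q\ne m$ be a prime of $T$, with residue field $\kappa$. As $C_f\not\subseteq q$, the image of $f$ in the domain $\kappa[x_1,\dots,x_n]$ is nonzero. Thus $f\colon R_t\otimes_T\kappa\to R_{t+p}\otimes_T\kappa$ is injective, and its transpose is surjective. So $M_t\otimes_T\kappa=0$, and $(M_t)_q=0$ by Nakayama's lemma. The finitely generated module $M_t$ is therefore supported only at $m$.
\end{proof}

The next lemma is the heart of the proof. The two free modules in \eqref{pres} have asymptotically the same rank, but the map between them raises $m$-adic order. This forces the cokernel to be large.

\begin{lem}\label{key}
If $\dim T\ge2$ and $C_f\subseteq m$, then $m^kN\neq0$ for every $k\ge1$.
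\end{lem}

\begin{proof}
Put $h(j)=\lambda(T/m^j)$ for $j\ge0$. Because $C_f\subseteq m$, the sequence \eqref{pres} induces an exact sequence
$$F_{t+p}/m^jF_{t+p}\xrightarrow{\ f\ }F_t/m^{j+1}F_t\longrightarrow M_t/m^{j+1}M_t\longrightarrow0.$$
Comparing lengths, we get
\begin{equation}\label{count}
\lambda(M_t)\ \ge\ h(j+1)\,r(t)-h(j)\,r(t+p)\qquad\text{for all } j,t\ge0.
\end{equation}

Suppose that $m^kN=0$. Then $M_t$ is a quotient of $F_t/m^kF_t$, so $\lambda(M_t)\le h(k)\,r(t)$. Dividing \eqref{count} by $r(t)$ gives
$$h(k)\ \ge\ h(j+1)-h(j)\,\frac{r(t+p)}{r(t)}.$$
Fix $j$ and let $t\to\infty$. The fraction tends to $1$, since $r$ is a nonzero polynomial. Hence $h(j+1)-h(j)\le h(k)$ for all $j$, and so $h(j)\le j\,h(k)$. This is impossible, because for large $j$ the function $h(j)$ is a polynomial of degree $\dim T\ge2$ \cite[Theorem 13.4]{Mat}.
\end{proof}

It remains to locate the socle elements.

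\begin{proof}[Proof of Theorem \ref{main}]
Let $a\ge0$. By Lemma \ref{finite}, some power $m^k$ kills $M_0,\dots,M_a$. By Lemma \ref{key}, there is a least $t$ with $m^kM_t\neq0$, and necessarily $t>a$. For each $i$ we have
$$x_i\,m^kM_t\subseteq m^kM_{t-1}=0.$$
Being nonzero and of finite length, $m^kM_t$ contains an element $z\ne0$ with $mz=0$. Then $Pz=0$, so $z$ is a nonzero element of $M_t\cap\starsoc N$. Since $a$ was arbitrary, $\starsoc N$ is nonzero in infinitely many degrees, and hence is infinite dimensional.
\end{proof}

\end{document}
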